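\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dl}{d_{\rm low}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Critical Exponents near the Lower Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine analytically how the Ising fixed point disappears in continuous dimension $d$. We use the flow of the effective average action with a general potential and a field-independent wave function renormalization. For $d<4$ we prove that a scaling solution exists if and only if $d>\dl=2(\pi-1)/(\pi+1)$, and we derive the leading behavior of $\nu(d)$ and $\eta(d)$ at $\dl$, including the amplitudes. In particular $\nu^{-1}\simeq(\pi^2-1)(d-\dl)/(4\pi\ln2)$, which reproduces the slope of the interface expansion around $d=1$ within two percent. We also show that, as $d\to\dl$, the truncated flow acquires an unbounded number of complex relevant eigenvalues.
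\end{abstract}

\maketitle

\section{Introduction}

\noindent
The renormalization group allows one to follow a universality class through continuous values of the dimension $d$~\cite{RG}. For the Ising class the two ends of this range are governed by different physics. Near $d=4$ the fixed point is weakly coupled, whereas near $d=1$ it is controlled by domain walls. There the interface expansion of Wallace and Zia~\cite{WZ} gives $\nu^{-1}=d-1+O((d-1)^2)$, and the droplet theory~\cite{BW} predicts that the dimension of the field,
\beq
D=\tfrac12\,(d-2+\eta)\,,
\eeq
is exponentially small in $1/(d-1)$. The conformal bootstrap yields accurate exponents between two and four dimensions~\cite{Bootstrap}, but does not reach this regime.

The flow equation for the effective average action~\cite{Wetterich} can be evaluated for any $d$. Ballhausen, Berges and Wetterich~\cite{BBW} used it to compute $\eta(d)$ and, down to $d\approx1.5$, $\nu(d)$ numerically (see also~\cite{Codello}). From continuity they argued that the lower critical dimension obeys $1<\dl<2$. The closest earlier work is that of Farka\v{s}, Tarjus and Balog~\cite{FTB}, who considered a field-independent wave function renormalization (LPA$'$). By matched asymptotic expansions they found a boundary layer around the potential minimum, the logarithmic growth of its location $\kappa_*$ with $1/D$, and the value
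\beq\label{dlow}
\dl=2\,\frac{\pi-1}{\pi+1}=1.034\ldots
\eeq
for the cutoff used here. The exponent $\nu$ was accessible only numerically, with data compatible with $\nu^{-1}\propto D\sqrt{\ln(1/D)}$~\cite{FTB,BFMT}. For a field-dependent wave function renormalization the boundary layer was studied in Ref.~\cite{BFMT}, where $\nu$ is again extrapolated by fits. To our knowledge the laws by which the LPA$'$ exponents approach their limits as functions of $d$ have not been derived, and the range of existence of the fixed point has not been proved.

In this work we settle these questions for the LPA$'$ equations of Ref.~\cite{BBW}, with no further approximation. With $\Delta=d-\dl$ we prove the following.

(i) For $0<d<4$ a double-well scaling solution exists if and only if $d>\dl$. Every such solution satisfies
\beq\label{bounds}
2-d<\eta<\frac{d+2}{\pi}\,.
\eeq

(ii) For small $\Delta$ the linearized flow in the even sector has a real thermal eigenvalue $\nu^{-1}$, and for $\Delta\to0$
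\begin{align}
\nu^{-1}&\simeq\frac{\pi^2-1}{4\pi\ln2}\,\Delta=1.018\ldots\times\Delta\,,\label{nu}\\
d-2+\eta&\simeq\frac{\pi^2-1}{4\sqrt\pi\,(\pi-2)}\,\frac{\Delta}{\sqrt{\ln(1/\Delta)}}\,.\label{eta}
\end{align}
Here $\simeq$ means that the ratio tends to one. For $\Delta$ small enough there is no other eigenvalue $Y$ in any given bounded interval of $[0,\infty)$, nor in any given compact part of the strip $0\le{\rm Re}\,Y<2\dl$.

(iii) For each integer $n$ and $\Delta$ small enough there is a complex relevant eigenvalue
\beq\label{comb}
Y_n=2\dl\left[1+\frac{-\ln(\pi-1)+(2n+1)\pi i+o(1)}{\ln\ln(1/\Delta)}\right].
\eeq

These statements hold uniformly for all double-well scaling solutions, so we do not need their uniqueness. The main result is Eq.~(\ref{nu}). It rests on the fact that the eigenvalue problem can be solved by quadrature at the point $Y=D$, which lies much closer to zero than $\nu^{-1}$.

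\section{Evolution equations}

We employ the cutoff $R_k=Z_k(k^2-{\bf p}^2)\Theta(k^2-{\bf p}^2)$~\cite{Litim}. In terms of the dimensionless renormalized field $\tilde\phi$ and $t=\ln(k/\Lambda)$, Eqs.~(4) and (5) of Ref.~\cite{BBW} read
\beq\label{flow0}
\partial_tu=-du+D\tilde\phi\,\frac{\partial u}{\partial\tilde\phi}+\frac{4v_d}{d}\Big(1-\frac{\eta}{d+2}\Big)w\,,\qquad
\eta=\frac{4v_d}{d}\Big(\frac{\partial w}{\partial\tilde\phi}\Big)^2\Big|_{\tilde\phi^2=2\kappa}\,.
\eeq
Here $w=(1+\partial^2u/\partial\tilde\phi^2)^{-1}$, $v_d^{-1}=2^{d+1}\pi^{d/2}\Gamma(d/2)$, and $\kappa$ locates the minimum of $u$. We measure $\tilde\phi^2$ and $u$ in units of $8v_d/(d(d+2))$, call the rescaled field $\vp$, and denote the position of the minimum by $X$. Then $\kappa=4v_dX^2/(d(d+2))$ and
\beq\label{flow}
\partial_tu=-du+D\vp u_\vp+(d-D)\,w\,,\qquad
\eta=\frac{d+2}{2}\,q\,,\qquad q=w_\vp^2\big|_{\vp=X}\,.
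\eeq

By a scaling solution we mean a smooth, even, $t$-independent solution on the whole real line, with $\eta<2$ and $w>0$, which is a double well: $u_\vp<0$ for $0<\vp<X$, $u_\vp>0$ for $\vp>X$, and $u\to\infty$ at large field. Its equation contains a single parameter (cf.~\cite{HWZ}),
\beq\label{fp}
(1+\ve)u-\ve\vp u_\vp=w\,,\qquad\ve=\frac{D}{d-D}\in(-1,1)\,.
\eeq
Since $2-\eta=d(1-\ve)/(1+\ve)$, the condition on $\eta$ becomes a formula for the dimension,
\beq\label{dim}
d=\frac{4-2q}{q+2(1-\ve)/(1+\ve)}\,.
\eeq
One must have $\ve>0$. Otherwise $w\ge(1+\ve)u\to\infty$ at large field, so that $u_{\vp\vp}\to-1$, which contradicts $u_\vp>0$.

As independent variable we use $x=\vp+u_\vp$. This is the Legendre transformation which relates the present flow to Polchinski's equation~\cite{Morris05}. A prime denotes $\partial/\partial x$, and we set
\beq
\sigma=u_\vp=x-\vp\,,\qquad b=\sigma+\ve\vp\,,\qquad r=x-X\,,\qquad p=\ve X\,.
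\eeq
The minimum is at $x=\vp=X$. Differentiating (\ref{fp}) gives
\begin{align}
\vp'&=w\,,\qquad w'=\sigma w-\ve\vp(1-w)=bw-\ve\vp\,,\label{ode}\\
w''&=bw'+(1-\ve)\,w(1-w)\,,\label{ode2}
\end{align}
with $\vp(0)=0$. Conversely, a solution of (\ref{ode}) yields a solution $u=(w+\ve\vp\sigma)/(1+\ve)$ of (\ref{fp}). We write $w_0=w(0)$ and $w_m=w(X)$. Two consequences of (\ref{ode}) will be used repeatedly:
\begin{align}
(\mu w)'&=-\ve\vp\mu\,,&\mu&=\exp\Big(-\int_X^xb\Big)\,,\label{weight}\\
E'&=\ve\vp\,(1-w)^2/w\ge0\,,&E&=\tfrac12\sigma^2+w-1-\ln w\,.\label{energy}
\end{align}

\section{Bound on the anomalous dimension}

We first show that $w'<0$ for all $x>0$. A double well has $w_0>1$, because $w_0=1$ gives $w\equiv1$. Hence $w''(0)<0$. At a first positive zero of $w'$ one has $w''\ge0$, so $w\le1$ by (\ref{ode2}), and equality would again force $w\equiv1$. At such a point therefore
\beq\label{turn}
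w<1\,,\qquad w''>0\,,\qquad\sigma>0\,,
\eeq
where the last inequality follows from (\ref{ode}). For a double well $\sigma$ and $b$ stay positive from there on. By (\ref{ode2}) $w$ then increases until it exceeds one, and by (\ref{ode}) it keeps increasing afterwards. But then $\sigma'=1-w$ drives $\sigma$ back to zero, which is a contradiction.

It follows that $\sigma$ and $b$ are convex for $x>0$ and that $w_m<1$. For $x\ge X$ one has $b'\ge1-w_m$, so $\mu$ decays like a Gaussian and
\beq\label{rep}
\mu w=\ve\int_x^\infty\mu\vp\,.
\eeq

For $x\ge X$ we may use $\sigma$ as a variable. The functions $z=w/(1-w)$ and $P=\ve\vp$ obey $dz/d\sigma=(1+z)^2(\sigma z-P)$ and $dP/d\sigma=\ve z$. Since $z$ is bounded,
\beq\label{zint}
z(\sigma)=e^{\sigma^2/2}\int_\sigma^\infty ds\,e^{-s^2/2}\,\big[P+z(2+z)(P-sz)\big]\,.
\eeq
Here $P\ge p$, and $P-sz>0$ because $w'<0$. The value $z_m$ at the minimum thus exceeds $p\sqrt{\pi/2}$. With $w'(X)=-p(1-w_m)$ we obtain
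\beq\label{qbound}
q=\Big(\frac{w'}{w}\Big)^2\Big|_{X}=\frac{p^2}{z_m^2}<\frac2\pi\,.
\eeq
Together with $\ve>0$ this proves (\ref{bounds}). The two inequalities in (\ref{bounds}) are compatible only for $d>\dl$, so there is no scaling solution for $d\le\dl$. They also give $0<2D<(1+1/\pi)\Delta$. Hence $\Delta\to0$ implies $\ve\to0$.

\section{Asymptotic behavior for large $\kappa_*$}

We now consider any sequence of scaling solutions with $\ve\to0$, and write $C$ for positive constants independent of $\ve$. We will establish
\beq\label{asym}
p\to0\,,\qquad X=\sqrt{2\ln(1/p)}+O(1)\,,\qquad
q=\frac2\pi\big(1-2cp+o(p)\big)\,,\qquad c=(\pi-2)\sqrt{\frac2\pi}\,.
\eeq

Suppose that $p$ stays away from zero along a subsequence, so that $X\to\infty$. By (\ref{qbound}) $w\ge w_m\ge1/C$ on $[0,X]$, and by (\ref{energy}) $\sigma$ is bounded there. Thus $\ve\vp\to0$ on any fixed interval. Eq.~(\ref{ode}) can be written as $\sigma''-\ve\vp\sigma'+w\sigma=0$. Sturm's comparison theorem then produces a positive zero of $\sigma$ at bounded $x$, contradicting $X\to\infty$. Hence $p\to0$.

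For $0\le r\le1$ we have $\ve\vp\le P_1\equiv p+\ve$ and $-w'\le P_1(1-w)$, so that $1-w\le(1-w_m)e^{P_1}$. At $r=1$ the inequalities $w'<0$ and $\sigma\ge1-w_m$ give $w<P_1e^{P_1}$. Therefore $w_m=O(p+\ve)$. For $r\le0$ we have $\sigma\ge r$ and $-w'\le|r|w+p$, which integrates to
\beq\label{wupper}
w\le\big(w_m+p\sqrt{\pi/2}\big)\,e^{r^2/2}\,.
\eeq
As $w_0>1$, this forces $X\to\infty$. Consequently $\ve=o(p)$ and $w_m=O(p)$.

We next insert $z=O(p)$ and $P=p+O(p\ve\sigma)$ into (\ref{zint}). This gives, uniformly for $\sigma\ge0$,
\beq\label{mills}
z=pM(\sigma)+O(p^2)\,,\qquad M(\sigma)=e^{\sigma^2/2}\int_\sigma^\infty ds\,e^{-s^2/2}\,,
\eeq
which is the boundary layer profile of Ref.~\cite{FTB}. We need one more order. Using $M'=sM-1$ and $\int_0^\infty e^{-s^2/2}M=1$, a partial integration gives $\int_0^\infty e^{-s^2/2}M(1-sM)=\pi/2-1$. Iterating (\ref{zint}) once therefore yields
\beq
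z_m=p\sqrt{\pi/2}+(\pi-2)\,p^2+O(p^3+p\ve)\,.
\eeq
This proves the expansion of $q$ in (\ref{asym}). Because $\ve=o(p)$, Eq.~(\ref{dim}) turns it into
\beq\label{Deltap}
\Delta\simeq\frac{8\pi}{(\pi+1)^2}\,c\,p\,.
\eeq

To locate the minimum we put $X_p=\sqrt{2\ln(1/p)}$ and $x_c=X-X_p+1$. Eq.~(\ref{wupper}) at $x=0$ shows $X\ge X_p-o(1)$, so $x_c\ge1/2$. It also shows that for $x_c\le x\le X$
\beq\label{bulk}
w=O(e^{-X_p})\,,\qquad\vp-X,\ \ \sigma-r,\ \ b-r=O(X_pe^{-X_p})\,,\qquad\mu\simeq e^{-r^2/2}\,.
\eeq
From $\mu w\ge w_m\ge p/C$ we get $w(x_c)\ge e^{-X_p}/C$. By convexity $|\sigma|\ge(X_p-2)/2$ on $[x_c/2,x_c]$, and there $-w'/w\ge|\sigma|-p\ge X_p/3$. Hence $w(x_c/2)\ge e^{X_p(x_c/6-1)}/C$. On the other hand $(x_c/2)\,w(x_c/2)\le\vp(x_c/2)\le x_c+X_p$. For small $\ve$ these bounds require $x_c\le7$, which completes the proof of (\ref{asym}).

We call $[0,x_c]$ the core. From the convexity of $b$, and from (\ref{rep}) and (\ref{bulk}), we have in the core
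\beq\label{core}
b\le-\frac{Xx}{8}\,,\qquad\mu w\simeq\sqrt{2\pi}\,p\,,\qquad\int_0^{x_c}w=\vp(x_c)\simeq X\,.
\eeq
In particular $w_0\to\infty$. Finally, $D\simeq\dl\,p/X$ and $X^2\simeq2\ln(1/\Delta)$. Combined with (\ref{Deltap}) this proves Eq.~(\ref{eta}).

\section{Existence of the fixed point}

For $\eta=0$ and $d>2$ scaling solutions were constructed by Felder~\cite{Felder}. Here $\eta$ has to be determined as well, and we shoot in the two parameters $\ve$ and $a=w_0-1$. They range over a rectangle $\ve_1\le\ve\le\ve_2$, $0\le a\le a_{\max}$, with $0<\ve_1<1/3<\ve_2<1$.

For $a>0$ we follow the solution of (\ref{ode}) as long as $w>0>w'$. There are three possibilities: (A) $w'$ reaches zero, (B) $w$ reaches zero, or (S) neither happens for any $x>0$. The zero is simple in case A by (\ref{turn}), and in case B because $w'=-\ve\vp$ there. Thus A and B define disjoint open sets.

Case S gives a scaling solution. Suppose first that $w\ge1$ everywhere. The convex function $b$ is either never positive or eventually positive. In the first case $w'\le-\ve x$, and in the second eventually $w''<0$. Both contradict $w>0$. So $w$ drops below one, and the convex function $\sigma$ has exactly one positive zero $X$ and tends to infinity. Eq.~(\ref{rep}) holds, and with $b\le x$ it gives $w\ge{\rm const}/x$ at large $x$. Hence $\vp\to\infty$ and $u\to\infty$. The dimension is given by (\ref{dim}) and is continuous on S.

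For large $a$ only case B occurs. Otherwise, by (\ref{turn}) and the preceding paragraph, $\sigma$ has a first zero $X$ with $w>0>w'$ on $(0,X]$. Eq.~(\ref{energy}) gives $w_m\le e^{-E(0)}$. At the point where $w=1$ it gives $X\ge|\sigma|\ge\sqrt{2E(0)}$. Thus $w_m$ is small and $p$ is large. For $0\le r\le1$ and $0<w\le w_m$ one then has $w'\le w_m-p(1-w_m)<-1$, so $w$ reaches zero after all. We choose $a_{\max}$ accordingly.

For $a\to0$ the functions $\sigma/a$ and $w'/a$ converge locally to nontrivial odd solutions of
\beq
h''-\ve xh'+\lambda h=0\,,
\eeq
with $\lambda=1$ and $\lambda=1-2\ve$, respectively. Such a solution has a simple positive zero if $\lambda>\ve$. Indeed, $[e^{-\ve x^2/2}x^2(h/x)']'=-(\lambda-\ve)e^{-\ve x^2/2}xh$, so that $h>0$ for all $x>0$ would imply $h/x\to-\infty$. We draw two conclusions. First, near a point with $a=0$ and $\ve<1/3$ only case A occurs. Second, $X$ stays bounded and $q\to0$ as $a\to0$. The dimension therefore extends continuously to the closure $\bar{\rm S}$, with $d=2(1+\ve)/(1-\ve)\ge4$ at any added point.

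Every path from a short piece of the bottom edge next to $\ve_1$ to the top edge must meet $\bar{\rm S}$. Otherwise it could be pushed into $a>0$ and would join A to B within their union. We now use the crossing lemma of plane topology~\cite{PZ}: a compact subset of a closed disc which meets every path between two disjoint boundary arcs contains a connected set which meets both complementary arcs. Thus $\bar{\rm S}$ contains a connected set reaching from the edge $\ve=\ve_1$ either to $a=0$ or to $\ve=\ve_2$.

At the far end of this set $d\ge4$. For the edge $\ve=\ve_2$ this follows from (\ref{dim}) and (\ref{qbound}) if $\ve_2$ is close to one, since $2\pi-2>4$. At the near end $d\to\dl$ as $\ve_1\to0$, by (\ref{Deltap}). Every $d\in(\dl,4)$ is therefore attained on S, and statement (i) is proved.

\section{Linearized flow}

From now on $\ve$, $D$ and $q$ denote fixed point values, and $\ve\to0$. We use the time $\tau=-(d-D)t$ and describe the running anomalous dimension by
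\beq
\theta=\frac{\eta(\tau)-\eta}{d+2-\eta}=\frac{q(\tau)-q}{2-q}\,.
\eeq
Since $\partial_\tau\vp|_x=-(\partial_\tau u|_\vp)'$, Eq.~(\ref{flow}) becomes
\beq
\partial_\tau\vp=(1-\theta)(\vp''-\sigma\vp')+(\ve+\theta)\,\vp\,(1-\vp')\,.
\eeq
An even perturbation of the potential with eigenvalue $Y=(d-D)y$ corresponds to $\delta\vp=\chi(x)e^{y\tau}$ with $\chi(0)=0$ and $\theta\propto e^{y\tau}$. (A constant shift of $u$ drops out.) The amplitudes obey
\beq\label{lin}
(y-\cL)\chi=\theta J\,,\qquad\cL=\partial_x^2-b\,\partial_x+\ve+(1-\ve)w\,,\qquad J=(1+\ve)\,\vp\,(1-w)\,.
\eeq
At large field we require $\int^\infty\mu|\chi|^2<\infty$ and call such solutions admissible. This is the usual condition of power-like growth~\cite{Morris98}, which discards the solution growing like $1/\mu$.

The minimum is displaced by $\delta x=\chi/(1-w)$. Varying $q=(w'/w)^2$ at the displaced minimum gives the second equation,
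\beq\label{ell}
g\,\theta=\ell[\chi]\equiv-2\Big[\frac{j'}{p}+\Big(2+\frac1{z_m}\Big)j\Big]_{x=X}\,,\qquad
j=\Big(\frac{\chi}{1-w}\Big)'\,,\qquad g=\frac{2-q}{q}\to\pi-1\,.
\eeq
Translations and dilatations of the field provide two identities, which are easily checked with (\ref{ode}) and (\ref{ode2}):
\beq\label{ident}
\begin{aligned}
\cL(1-w)&=\ve\,(1-w)\,,&\ell[1-w]&=0\,,\\
\cL\big(\vp(1-w)\big)&=-2ww'\,,&\qquad\ell[\vp(1-w)]&=-4w_m\,.
\end{aligned}
\eeq

We solve (\ref{lin}) separately on the two sides of the minimum. All estimates are uniform for $y$ in compact subsets of ${\rm Re}\,y>-1/2$. We use the parabolic cylinder functions in the form $H_y(r)=e^{r^2/4}D_{-y}(r)$~\cite{DLMF}. They are entire in $y$ and obey
\beq\label{herm}
H_y''-rH_y'=yH_y\,,\quad H_y'=-yH_{y+1}\,,\quad H_y(0)=\frac{2^{-y/2}\sqrt\pi}{\Gamma(\frac{1+y}2)}\,,\quad H_y(r)\simeq r^{-y}\ \ (r\to\infty)\,.
\eeq

For $r\ge0$ we have $w=O(p)$ and $b=r+O(p)(1+r)$. Acting on $\mu^{1/2}\chi$, the operator $y-\cL$ takes the form
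\beq
-\partial_r^2+\frac{r^2}4-\frac12+y+O(p)(1+r^2)\,.
\eeq
With a Dirichlet condition at $r=0$ the lowest eigenvalue of $-\partial_r^2+r^2/4-1/2$ equals one. The quadratic form is therefore uniformly coercive, and it differs from its limit by a relative error $O(p)$. By the Lax--Milgram lemma the Dirichlet problem has a unique admissible solution, which is analytic in $y$. The solution and, by the differential equation, its first two derivatives at $r=0$ are bounded by the data and depend continuously on the perturbation.

Let $\Psi$ be the admissible homogeneous solution with $\Psi(X)=1$. It converges to $H_y(r)/H_y(0)$, so that
\beq\label{Psi}
\Psi'(X)\to-\frac{y}{\sqrt2}\,\frac{\Gamma(\frac{1+y}2)}{\Gamma(1+\frac y2)}\,,\qquad\Psi''(X)\to y\,.
\eeq
Since $w$, $w'$ and $w''$ are $O(p)$ at $X$, and $p/z_m\to\sqrt{2/\pi}$, Eq.~(\ref{ell}) gives
\beq\label{N}
p\,\ell[\Psi]\to-2yN(y)\,,\qquad
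N(y)=1-\frac{\Gamma(\frac{1+y}2)}{\sqrt\pi\,\Gamma(1+\frac y2)}=1-\frac2\pi\int_0^{\pi/2}ds\,\cos^ys\,.
\eeq
The integral shows that $y=0$ is the only zero of $N$ with ${\rm Re}\,y\ge0$, that $N'(0)=\ln2$, and that $N>0$ for $y>0$.

For $x\le X$ let $K$ be the homogeneous solution with $K(0)=0$ and $K'(0)=1$. With $f=K'-bK$ and $\omega=y-1-\ve$ one has
\beq\label{f}
(\mu K)'=\mu f\,,\qquad f'=\omega K\,,\qquad f''-bf'=\omega f\,,\qquad f(0)=1\,.
\eeq
In the core (\ref{core}) implies $\mu(s)/\mu(x)\le e^{-X(x-s)^2/16}$ for $s\le x$. The first two equations then give $|K|\le CX^{-1/2}\sup|f|$, and hence $f=1+O(X^{-1/2})$ and $f'=O(X^{-1/2})$.

Outside the core we compare $f$ with $f_0=H_\omega(-r)$. We fix $L\ge5$ such that $f_0\ne0$ and $n_0=f_0'/f_0$ has modulus at most one for $r\le-L$. The difference $n=f'/f-n_0$ starts at $n(x_c)=O(X^{-1/2})$ and obeys
\beq
n'=(b-2n_0-n)\,n+(b-r)\,n_0\,.
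\eeq
As long as $|n|\le1$ the first bracket has real part at most $-1$. With (\ref{bulk}) we get $|n|\le CX^{-1/2}e^{-(x-x_c)}+CXe^{-X}$ on all of $[x_c,X-L]$. Thus $n$ and $\int|n|$ tend to zero, and $f/f_0\simeq1/f_0(x_c)\simeq X^\omega$ on this interval. On the remaining interval of fixed length $L$ the coefficients of (\ref{f}) converge uniformly. Consequently $|f|\le X^C$ throughout and, since $X^\ve\to1$,
\beq\label{K}
K(X)=X^{y-1}\big[H_y(0)+o(1)\big]\,,\qquad K'(X)=X^{y-1}\big[H_{y-1}(0)+o(1)\big]\,.
\eeq
The division by $\omega$ in $K=f'/\omega$ is harmless: $X^{1-y}K(X)$ is entire in $y$, and the maximum principle extends the estimate across $y=1$.

We define $B[\chi]=(K'\chi-K\chi')|_{x=X}$. From (\ref{Psi}) and (\ref{K}) the Wronskian is
\beq\label{W}
W(y)\equiv B[\Psi]=\sqrt{2\pi}\,X^{y-1}\big[G(y)+o(1)\big]\,,\qquad G(y)=\frac{2^{-y/2}\,y}{\Gamma(1+\frac y2)}\,.
\eeq
We also need the integral
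\beq\label{I}
I\equiv-2\int_0^X\mu Kww'=\int_0^X\mu fw^2-K(X)\,w_m^2\simeq\sqrt{2\pi}\,pX\,.
\eeq
The leading term comes from the core and follows from (\ref{core}). The rest is $O(pX^Ce^{-X})$ by (\ref{rep}) and (\ref{bulk}).

\section{Critical exponents}

The general admissible solution of (\ref{lin}) is $\chi=\alpha\Psi+\theta\chi_+$, where $\chi_+$ is any admissible solution of $(y-\cL)\chi_+=J$. Green's identity reads $B[\chi]-\mu(0)\chi(0)=\theta\int_0^X\mu KJ$. The conditions $\chi(0)=0$ and (\ref{ell}) are therefore two linear equations for $\alpha$ and $\theta$, and the eigenvalues are the zeros of their determinant
\beq\label{F}
F(y)=W\,\big(g-\ell[\chi_+]\big)-\ell[\Psi]\,\Big(\int_0^X\mu KJ-B[\chi_+]\Big)\,.
\eeq
This expression does not depend on the choice of $\chi_+$. The choice $\chi_+(X)=0$ shows that $F$ is analytic, and real for real $y$.

For $y\ne0$ we use (\ref{ident}) and take instead
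\beq
\chi_+=\frac{1+\ve}{y}\,\big[\vp(1-w)+\chi_1\big]\,,\qquad(y-\cL)\chi_1=-2ww'\,,\qquad\chi_1(X)=0\,.
\eeq
For $r\ge0$ the source $ww'$ is $O(p^2)(1+r)$. Hence $\chi_1'$ and $\chi_1''$ are $O(p^2)$ at $X$, and $\ell[\chi_+]=O(p)$. Green's identity for $\vp(1-w)$ reduces the last bracket in (\ref{F}) to $(1+\ve)[I+K(X)\chi_1'(X)]/y$, where the second term is negligible. Inserting (\ref{N}), (\ref{W}) and (\ref{I}) we arrive at
\beq\label{Fasym}
\hat F(y)\equiv\frac{F(y)}{\sqrt{2\pi}\,X}=2N(y)+o(1)+X^{y-2}\big[(\pi-1)\,G(y)+o(1)\big]\,,
\eeq
uniformly on compact subsets of ${\rm Re}\,y>-1/2$ which avoid $y=0$.

On a small circle around the origin $\hat F\to2N$, and by the maximum principle the convergence holds on the whole disc. By Hurwitz's theorem $\hat F$ has exactly one zero $y_T$ in this disc. This zero is real and tends to zero, and the slope of $\hat F$ in any shrinking neighborhood of the origin tends to $2\ln2$. The properties of $N$, and $G>0$ for $y>0$, exclude other zeros in the regions listed in (ii).

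The error terms in (\ref{Fasym}) are too large to locate $y_T$. We therefore evaluate $F$ separately at $y=\ve$, that is at $Y=D$. There $\Psi=(1-w)/(1-w_m)$ by (\ref{ident}), so $\ell[\Psi]=0$. Green's identity and (\ref{core}) give
\beq\label{Weps}
W(\ve)=\mu(0)\,\frac{1-w_0}{1-w_m}\simeq-\sqrt{2\pi}\,p\,.
\eeq
The equation for $\chi_+$ becomes $[\mu(1-w)^2j]'=-(1+\ve)\mu\vp(1-w)^2$, and admissibility requires $\mu j\to0$ at infinity. At $x=X$ this yields
\beq
j=(1+\ve)\int_X^\infty\mu\vp\,\frac{(1-w)^2}{(1-w_m)^2}\,,\qquad j'=-pj-(1+\ve)X\,.
\eeq
Inserting this in (\ref{ell}) and using $w_m=\ve\int_X^\infty\mu\vp$ we find the exact relation
\beq
\ell[\chi_+]=-\frac{2(1+\ve)}{\ve}\,\Big\langle\frac{(1-w)^2}{(1-w_m)^2}-1\Big\rangle\,,
\eeq
where the average is taken over $x>X$ with weight $\mu\vp$. By (\ref{mills}) and dominated convergence the average is
\beq
2\langle w_m-w\rangle+O(p^2)\simeq2p\Big(\sqrt{\frac\pi2}-\sqrt{\frac2\pi}\Big)=cp\,.
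\eeq
Thus $\ell[\chi_+]\simeq-2cX$, and with (\ref{Weps}) we obtain $\hat F(\ve)\simeq-2cp$.

Since the slope of $\hat F$ tends to $2\ln2$ and $\ve=o(p)$, it follows that
\beq\label{yT}
y_T\simeq\frac{cp}{\ln2}\,,\qquad\nu^{-1}=(d-D)\,y_T\simeq\frac{\dl}{\ln2}\,cp\,.
\eeq
The product $cp$ is the same one that appears in (\ref{Deltap}). Eliminating it proves Eq.~(\ref{nu}) and completes statement (ii).

To establish (iii) we set $y=2+\zeta/\ln X$. With $N(2)=1/2$ and $G(2)=1$, Eq.~(\ref{Fasym}) gives
\beq
\hat F\to1+(\pi-1)\,e^{\zeta}
\eeq
locally uniformly in $\zeta$. The limit has simple zeros at $\zeta=-\ln(\pi-1)+(2n+1)\pi i$. Hurwitz's theorem and $\ln X\simeq\frac12\ln\ln(1/\Delta)$ then yield Eq.~(\ref{comb}).

The point $y=2$ provides an independent check of (\ref{Fasym}). The scaling mode $\vp-xw$ obeys $(2-\cL)(\vp-xw)=2(1-\ve)\vp(1-w)$ and $\ell[\vp-xw]=-2$. It gives the exact value $F(2)/W(2)=g+(1+\ve)/(1-\ve)$, which tends to $\pi$. Eqs.~(\ref{W}) and (\ref{Fasym}) give the same limit.

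We emphasize that the linear law (\ref{nu}) depends on the running of $\eta$. If $\eta$ is kept at its fixed point value, the eigenvalues are the zeros of $W$. By (\ref{W}) and (\ref{Weps}) the small one is then $y\simeq pX$, or $Y\simeq2D\ln(1/D)$. This exceeds (\ref{nu}) by a factor of order $\sqrt{\ln(1/\Delta)}$. The computation applies equally to the local potential approximation with $\eta=0$, where it gives $\nu^{-1}\simeq(d-2)\ln[1/(d-2)]$ for $d\to2$.

\section{Conclusions}

For the flow (\ref{flow0}) we have proved that (\ref{dlow}) is the exact lower end of the range of Ising-type scaling solutions, and we have derived the behavior of both exponents there. The correlation length exponent has a simple pole, $\nu\simeq0.982/(d-1.034)$, to be compared with $\nu\simeq1/(d-1)$ from the interface expansion. No parameter has been adjusted, and the truncation makes no explicit reference to domain walls.

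Expressed in terms of the field dimension, our result reads
\beq
\nu^{-1}\simeq\frac{2(\pi-2)}{\sqrt\pi\,\ln2}\;D\,\sqrt{\ln(1/D)}\,.
\eeq
This proves the form suggested by the numerical data~\cite{FTB,BFMT} and fixes its amplitude. It differs from the droplet relation $\nu\propto\ln(1/D)$, and Ref.~\cite{BFMT} concluded that the LPA$'$ does not reproduce the droplet behavior of $\nu$. Eqs.~(\ref{nu}) and (\ref{eta}) show where the discrepancy lies. The function $\nu(d)$ has the expected form, whereas $D$ vanishes almost linearly in $d-\dl$ instead of exponentially. Accordingly the exponent $\beta=\nu D$ tends to zero only as $[\ln(1/\Delta)]^{-1/2}$.

The complex eigenvalues (\ref{comb}) show that $\kappa$ cannot remain the only relevant parameter all the way down to $\dl$. Sufficiently close to $\dl$ the exponent $\nu$ describes the real thermal direction of a fixed point which has further, oscillatory instabilities. These are absent if $\eta$ is kept fixed. One may interpret the factor $X^{-y}=e^{-y\ln X}$, which controls the relative size of the two terms in (\ref{Fasym}), as a delay in the feedback between $\eta$ and the barrier region. We expect the instabilities to be an artifact of the truncation. We have not determined where they set in, and the asymptotic statement does not conflict with the single even relevant direction found numerically at larger $\Delta$~\cite{FTB}.

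Our proofs concern one truncation and one cutoff function. It remains open whether the pole of $\nu$, the size of its residue and the complex eigenvalues persist for a field-dependent wave function renormalization.

\begin{thebibliography}{99}

\bibitem{RG} K.~G.~Wilson and J.~Kogut, Phys.\ Rep.\ {\bf 12}, 75 (1974).

\bibitem{WZ} D.~J.~Wallace and R.~K.~P.~Zia, Phys.\ Rev.\ Lett.\ {\bf 43}, 808 (1979).

\bibitem{BW} A.~D.~Bruce and D.~J.~Wallace, Phys.\ Rev.\ Lett.\ {\bf 47}, 1743 (1981); J.\ Phys.\ A {\bf 16}, 1721 (1983).

\bibitem{Bootstrap} S.~El-Showk {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 112}, 141601 (2014); A.~Cappelli, L.~Maffi and S.~Okuda, JHEP {\bf 01} (2019) 161.

\bibitem{Wetterich} C.~Wetterich, Phys.\ Lett.\ B {\bf 301}, 90 (1993).

\bibitem{BBW} H.~Ballhausen, J.~Berges and C.~Wetterich, Phys.\ Lett.\ B {\bf 582}, 144 (2004), hep-th/0310213.

\bibitem{Codello} A.~Codello, J.\ Phys.\ A {\bf 45}, 465006 (2012), arXiv:1204.3877.

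\bibitem{FTB} L.~N.~Farka\v{s}, G.~Tarjus and I.~Balog, Phys.\ Rev.\ E {\bf 108}, 054107 (2023), arXiv:2307.03578.

\bibitem{BFMT} I.~Balog, L.~N.~Farka\v{s}, M.~Marohni\'c and G.~Tarjus, Phys.\ Rev.\ E {\bf 113}, 034128 (2026), arXiv:2506.23415.

\bibitem{Litim} D.~F.~Litim, Phys.\ Rev.\ D {\bf 64}, 105007 (2001).

\bibitem{HWZ} T.~Hellwig, A.~Wipf and O.~Zanusso, Phys.\ Rev.\ D {\bf 92}, 085027 (2015), arXiv:1508.02547.

\bibitem{Morris05} T.~R.~Morris, JHEP {\bf 07} (2005) 027, hep-th/0503161.

\bibitem{Felder} G.~Felder, Commun.\ Math.\ Phys.\ {\bf 111}, 101 (1987).

\bibitem{PZ} See, e.g., A.~Pascoletti and F.~Zanolin, Le Matematiche {\bf 65}, 121 (2010).

\bibitem{Morris98} T.~R.~Morris, Prog.\ Theor.\ Phys.\ Suppl.\ {\bf 131}, 395 (1998).

\bibitem{DLMF} F.~W.~J.~Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chap.~12.

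\end{thebibliography}

\end{document}
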